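\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\text{ GeV}}

\begin{document}

\title{A Resonance Mass and an Optimal Tagger for Partially Reconstructed Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A top quark that loses a $W$ daughter outside its jet is usually taken to leave no mass peak. We show that it leaves one. The jet mass $m$ and the momentum fraction $z$ of the surviving daughter obey $m^2+m_W^2/z=m_t^2$ up to relative corrections of order $m_t/(p_TR)$, and we bound these corrections for any decay chain and any particle multiplicity. We then derive the exact leading-order density of such jets at any boost. It gives a tagger that no function of the jet's momenta can outperform at that order. At large boost the peak is a semicircle, and the optimal QCD mistag rate falls as $1/(p_TR)$ with a coefficient that we compute. For cuts on jet lean and chopped mass it stays bounded away from zero. All results are analytic, and hadron-level performance is not tested.
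\end{abstract}

\maketitle

\section{Introduction}

Many of the heavy particles produced at the Large Hadron Collider are too slow for all of their decay products to land in one jet. Freytsis, Volansky and Walsh (FVW) designed a tagger for these partially reconstructed objects~\cite{FVW}. It cuts on the jet lean, which is the angle between two jet axes, and on the chopped mass, which is an aggressively trimmed~\cite{trim} jet mass. In simulation it improved on $N$-subjettiness~\cite{Nsub} for tops with $200<p_T<400\GeV$. Its premise was that a jet holding the $b$ quark and just one $W$ daughter, which we call a $bq$ jet, has no resonance mass.

The leading taggers are now neural networks~\cite{ParT}, some trained on classes with missing quarks~\cite{CMS}, and their distance from the optimum is estimated numerically~\cite{limit}. The QCD distribution of the angle between jet axes has been resummed~\cite{axes}. Analytic likelihood ratios have been built for tops that are fully contained~\cite{SD,Larkoski}. When a daughter is missing, existing methods use a window on the visible mass~\cite{buckets} or treat the visible pair as a proxy for the top~\cite{Demina}.

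Two ideas from leptonic top decays are close to ours. The top and $W$ mass shells confine the neutrino momentum to a closed curve~\cite{Betchart}. Chatterjee, Godbole and Roy~\cite{CGR} used the same two constraints, with a neutrino assumed collinear to the electron, to form an input $\Theta_{b/e}$ to a decision tree. At large boost our peak sits at the hadronic analogue of $\Theta_{b/e}=1$. What is new here is that losing a particle from the jet forces this value, with a calculable width and line shape.

The reason is simple. Seen from the rest frame of a boosted jet, everything outside the cone lies in a small cap around the backward direction. A lost particle therefore has a nearly known direction, and only its energy is free. One mass shell fixes this energy, and the other survives as a constraint on the visible jet.

We first turn this into an inequality valid for any decay chain. We then construct the optimal leading-order (LO) tagger for $bq$ jets at any boost. Finally, we show that its advantage over the FVW tagger, and over windows on the mass and the subjet momentum fraction, grows at least linearly with $p_TR$.

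\section{Kinematics of Decays with Lost Products}

Boost along the beam until the jet, of momentum $P$ and mass $m$, has zero rapidity. Write $v^\pm=v^0\pm v_\parallel$ along the jet direction, so that $v^2=v^+v^--v_\perp^2$, $P_\perp=0$ and $P^+=p_T+\sqrt{p_T^2+m^2}$. A particle $k$ outside the jet obeys
\be
k^-\ge T^2k^+ .
\label{eq:out}
\ee
For a circular cone of half-angle $R\le\pi/2$ this holds with $T=\tan(R/2)$.

For the usual condition $\Delta y^2+\Delta\phi^2\ge R^2$ it holds with $T=\tanh(R/2)$. To see this, note that Eq.~\eqref{eq:out} then follows from $\cos\Delta\phi/\cosh\Delta y\le1/\cosh R$, which is trivial for $|\Delta\phi|\ge\pi/2$. For smaller $|\Delta\phi|$, convexity of $t\mapsto\cosh\sqrt t$ gives $\cosh R\le\cosh\Delta y\cosh\Delta\phi$, and $\cosh\Delta\phi\cos\Delta\phi\le1$. In either case the relevant scale is
\be
\Lambda\equiv TP^+\approx p_TR .
\ee

Consider a parent of mass $M_0$ that decays into any number of particles. Some make up the jet and the rest, of total momentum $K$, are lost. Put $D=M_0^2-m^2$ and $\xi=K^+/P^+$. Let $r$ denote the parent or any intermediate resonance, with invariant mass $M_r$. Its descendants carry $Q_r$ inside the jet and $K_r$ outside. With $z_r=Q_r^+/P^+>0$, define
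\be
\mu_r=\frac{M_r^2-Q_r^2}{z_r},\qquad \kappa_r=P^+K_r^- .
\ee
The first is measurable once $M_r$ is known, and the second is additive over lost particles. We claim that they nearly coincide:
\be
|\mu_r-\kappa_r|\le 2m\sqrt{\xi D\,\frac{1-z_r}{z_r}}+\frac{\xi M_0^2}{z_r}.
\label{eq:general}
\ee
Moreover, if each lost particle is either outside the cone or groomed away, and the groomed ones carry at most a fraction $\zeta$ of $P^+$, then
\be
\xi\le\zeta+D/\Lambda^2 .
\label{eq:xi}
\ee

To prove this, expand $M_r^2=(Q_r+K_r)^2$:
\be
z_r(\mu_r-\kappa_r)=-2Q_{r\perp}\!\cdot K_{r\perp}+\left[K_r^2+Q_r^-K_r^+\right].
\label{eq:identity}
\ee
Any sum of physical momenta has $v^\pm\ge0$ and $v_\perp^2\le v^+v^-$. For the parent, Eq.~\eqref{eq:identity} reads $D=P^+K^-+K^2+P^-K^+$, so every $\kappa_r\le P^+K^-\le D$. Together with Eq.~\eqref{eq:out}, this gives Eq.~\eqref{eq:xi}. It also shows that $K_r^2$ and $K_{r\perp}^2$ are each at most $K_r^+K_r^-\le\xi D$. Since $Q_r^-K_r^+\le\xi m^2$, the bracket in Eq.~\eqref{eq:identity} lies in $[0,\xi M_0^2]$.

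Next let $w=Q_r^-/P^-$. The momenta $Q_r$ and $P-Q_r$ give $Q_{r\perp}^2\le z_rw\,m^2$ and $Q_{r\perp}^2\le(1-z_r)(1-w)m^2$. Adding these with weights $1-z_r$ and $z_r$ yields $Q_{r\perp}^2\le z_r(1-z_r)m^2$. The Cauchy--Schwarz inequality now gives Eq.~\eqref{eq:general}.

Every linear relation among the $\kappa_r$ thus becomes an approximate relation among visible quantities. For a top whose lost particles all come from the $W$, we have $\kappa_t=\kappa_W$. Let $Q$ be the part of the $W$ inside the jet and $z=Q^+/P^+$. We define the {\it restored mass} by
\be
M^2\equiv m^2+\frac{m_W^2-Q^2}{z},
\label{eq:M}
\ee
so that $M^2-m_t^2=\mu_W-\mu_t$. In Eq.~\eqref{eq:identity} the top has no transverse term, and the brackets for the top and the $W$ are both nonnegative. For an ungroomed jet we therefore find
\be
|M^2-m_t^2|\le D\left[\frac{2m}{\Lambda}\sqrt{\frac{1-z}{z}}+\frac{m_t^2}{z\Lambda^2}\right],
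\label{eq:peak}
\ee
with $D=m_t^2-m^2$. Only momentum conservation was used. The bound holds for any amount of radiation, provided the jet contains only top decay products and $Q$ is correctly identified.

The light-front mass formula~\cite{LB} makes the meaning of $M$ plain. If $m_b$ is the mass of the rest of the jet, then
\be
M^2=\frac{Q_\perp^2+m_W^2}{z}+\frac{Q_\perp^2+m_b^2}{1-z}.
\ee
The surviving subjet has been put on the $W$ mass shell, and its own measured mass has dropped out.

Other chains work in the same way. Suppose $X\to YY$ and each $Y$ leaves one massless prong in the jet. Then $\kappa_X=\kappa_{Y_1}+\kappa_{Y_2}$, so $M_X^2\simeq m^2+M_Y^2/[z(1-z)]$, with an error bounded by Eq.~\eqref{eq:general}.

\section{Tagging with the Restored Mass}

We now work at LO, with an unpolarized top, massless quarks and narrow resonances. A jet that loses only the $b$ is an ordinary $W$ jet, so we concentrate on $bq$ jets. Let $q$ be the visible $W$ daughter and $k$ the lost one. Put $s=m^2$ and $s_0=m_t^2-m_W^2$.

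In the jet rest frame, let $2a$ be the angle between $q$ and the backward direction, and $2a_0$ the angle between $q$ and $k$. The mass shells $2P\cdot k=D$ and $2q\cdot k=m_W^2$ fix $E_k=D/2m$, and
\be
z=\sin^2a,\qquad x(s)\equiv\frac{m_W^2}{m_t^2-s}=\sin^2a_0 .
\ee
In particular $s\le s_0$, and $M=m_t$ is equivalent to $z=x(s)$. Only the azimuth $\varphi$ of $k$ about $q$ is free. By the spherical law of cosines, the angle $\gamma$ between $k$ and the backward direction satisfies
\be
\sin^2\frac\gamma2=\sin^2(a-a_0)+\sin2a\,\sin2a_0\,\sin^2\frac\varphi2 .
\label{eq:cos}
\ee

Boosting back to the laboratory gives $k^+/k^-=(P^+/m)^2\tan^2(\gamma/2)$. So $k$ is outside a circular cone exactly when $\gamma<2\delta$, where $\tan\delta=m/\Lambda$. Likewise, both prongs are inside exactly when $\delta<a<\pi/2-\delta$. Among such two-prong jets, the $bq$ jets fill precisely the band
\be
\left|\arcsin\sqrt z-\arcsin\sqrt{x(s)}\right|<\arctan\frac m\Lambda .
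\label{eq:band}
\ee
No large-boost approximation has been made.

To find the density in the band, write $d\tilde p=d^3p/2E$. Let $F(p)\,d\tilde p$ be the cross section for hadronically decaying tops. Let $V=1$ if the jet algorithm returns the jet $\{b,q\}$, and $V=0$ otherwise. The squared decay amplitude is proportional to $s_{bu}(m_t^2-s_{bu})$, where $u$ is the up-type quark~\cite{Larkoski}. Either daughter may be lost, so $s_{bu}=s$ or $s_{bu}=s_0-s$. The sum of the two normalized distributions is
\be
\rho(s)=\frac{6\,[\,s_0m_W^2+2s(s_0-s)\,]}{s_0^2\,(m_t^2+2m_W^2)} .
\ee
Three-body phase space equals $(\pi^2/4m_t^2)\,ds\,ds_{qk}$, which fixes the constant in
\begin{align}
d\sigma_S={}&\frac{4m_t^2}{\pi^2}\,\rho(s)\,F(P+k)\,V\,\delta\big((P+k)^2-m_t^2\big)\nonumber\\
&\times\delta(2q\cdot k-m_W^2)\,d\tilde b\,d\tilde q\,d\tilde k .
\end{align}

In the jet rest frame $d\tilde k=\tfrac12E_k\,dE_k\,d(\cos2a_0)\,d\varphi$. The delta functions supply factors $1/2m$ and $1/mE_k$, leaving $d\varphi/4s$. Also $d\tilde b\,d\tilde q=\tfrac14\,d\tilde P\,ds\,dz\,d\psi$, where $\psi$ is the azimuth of $q$ about the jet axis. Hence
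\be
{\cal S}\equiv\frac{2\pi\,d\sigma_S}{d\tilde P\,ds\,dz\,d\psi}=\frac{m_t^2\rho(s)}{s}\int_0^{2\pi}\!\frac{d\varphi}{2\pi}\,F(P+k)\,V .
\label{eq:S}
\ee
This is exact at LO for any boost, spectrum and jet algorithm. For a circular cone and prongs inside it, Eq.~\eqref{eq:cos} gives
\be
\int\!\frac{d\varphi}{2\pi}\,V=\frac2\pi\arcsin\sqrt{\frac{\sin^2\delta-\sin^2(a-a_0)}{\sin2a\,\sin2a_0}}
\label{eq:arc}
\ee
within the band, and zero outside it.

Let ${\cal B}$ be the density of two-prong QCD jets in the same variables. It may be calculated or measured. Our tagger finds two subjets and accepts the jet if
\be
{\cal S}/{\cal B}>\text{const.}
\label{eq:tagger}
\ee
If the $b$ prong is not identified, both densities are summed over the two labelings.

At LO, any tagger that uses the momenta in the jet, with or without the $b$ label, is a function of $(P,s,z,\psi)$. The Neyman--Pearson lemma~\cite{NP} states that a threshold on the ratio of two densities minimizes the mistag rate at fixed efficiency. Thus at this order no such tagger, including any neural network, does better than Eq.~\eqref{eq:tagger} at any boost or efficiency.

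\section{Efficiencies and Results}

We use a circular cone from here on. Let $z_<$ and $z_>$ be the smaller and larger of $z$ and $1-z$. For two prongs, the lean $\Delta R_{\tau_1}$ is the angle between the harder prong and the jet axis. In the small-angle form of the FVW observables, which we use throughout, this angle and the opening angle $\theta$ are given by
\be
\ell\equiv p_T\Delta R_{\tau_1}=m\sqrt{\frac{z_<}{z_>}},\qquad p_T\theta=\frac{\ell^2+m^2}{\ell}.
\label{eq:lean}
\ee
The chopped mass equals $m$ if $z_<>f_\text{cut}$ or $\theta<R_\text{sub}$, and vanishes otherwise. The two labelings give $M^2=m^2+m_W^2[1+(\ell/m)^{\pm2}]$. The lean therefore carries the information needed for the peak, but a linear cut does not extract it.

We begin with finite boost. At fixed $m$, an FVW cut is a lower bound on $z_<$. Table~\ref{tab} compares the band with the tightest such bound that loses no signal, chosen separately for each mass. The background is $b\to bg$ in the collinear approximation~\cite{AP}. Its rate in an interval of the gluon fraction $z$ is proportional to the increment of $2\ln z-2z+z^2/2$.

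In the FVW range of $p_T$, the band lowers the mistag rate by factors of $1.1$ to $2.4$ with no loss of signal. These factors use the identity of the $b$ prong. Without it they are smaller, and equal one when the band contains $z=1/2$.

\begin{table}[t]
\begin{tabular}{c|cc|cc|cc}
\hline
$p_T$ & \multicolumn{2}{c|}{$m=70$} & \multicolumn{2}{c|}{$m=110$} & \multicolumn{2}{c}{$m=140$}\\
 & $z$ & gain & $z$ & gain & $z$ & gain\\
\hline
300 & .10--.46 & 1.3 & .11--.67 & 1.1 & .25--.86 & 1.6\\
400 & .13--.41 & 1.5 & .15--.60 & 1.2 & .33--.88 & 2.4\\
800 & .19--.33 & 2.3 & .25--.49 & 1.5 & .47--.77 & 2.8\\
\hline
\end{tabular}
\caption{The range of $z$ allowed by Eq.~\eqref{eq:band} and by containment of both prongs, and the gain in $b\to bg$ rejection over the best lossless FVW cut. Entries are direct evaluations of the formulas for $R=1$, $m_t=173$ and $m_W=80.4$. Masses and momenta are in GeV.}
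\label{tab}
\end{table}

At large boost the whole optimal efficiency curve can be found. Fix $R$, the jet rapidity and a window $s\in I=[s_1,s_2]\subset(0,s_0)$, and let $p_T\to\infty$. The efficiency $\epsilon_S$ refers to $bq$ jets in this window. We assume that $\ln F$ has bounded derivatives in $\ln p_T$ and rapidity. We also assume that the probability density per QCD jet tends, uniformly on compact sets, to a continuous positive function $B(s,z)$. At LO this is $\alpha_s/2\pi s$ times a splitting function.

Put $u=(a-a_0)/\delta$, which runs over $(-1,1)$ in the band. Then $dz=\delta\sin2a\,du$ and $\delta\simeq\sqrt s/\Lambda$. The bounds $k^-\le D/P^+$ and $k^+\le k^-/T^2$ make the lost energy $O(1/p_T)$, so $F$ is constant on the band up to a vanishing relative error. Equations~\eqref{eq:S} and \eqref{eq:arc} become
\be
\frac{d\sigma_S}{F\,d\tilde P}\simeq\frac{m_t^2}{\Lambda^2}\,\rho(s)\,ds\;\frac2\pi\sqrt{1-u^2}\,du .
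\label{eq:semi}
\ee
To the same accuracy,
\be
M^2-m_t^2\simeq-\frac{2mD}{\Lambda}\sqrt{\frac{1-x}{x}}\;u .
\label{eq:width}
\ee
At fixed $m$ the peak is a semicircle, and its edges saturate the leading term of Eq.~\eqref{eq:peak}. The QCD probability on the band is flat in $u$. It equals $h(s)\,ds\,du/\Lambda$, where
\be
h(s)=2\sqrt{s\,x(1-x)}\;B(s,x).
\ee

The limiting likelihood ratio is proportional to $\rho\sqrt{1-u^2}/h$. The optimal cut is thus a window on the restored mass, $|u|<\sin\chi(s)$, with $\cos\chi=\min(1,\lambda h/\rho)$ and a threshold $\lambda\ge0$. Integrating over $u$ gives
\begin{align}
\epsilon_S&=\frac{\int_I\rho\,(2\chi+\sin2\chi)\,ds}{\pi\int_I\rho\,ds},\nonumber\\
\epsilon_B&=\frac{2+o(1)}{\Lambda}\int_Ih\,\sin\chi\,ds .
\label{eq:roc}
\end{align}

It remains to check that the limit commutes with the optimization. A tagger can reject everything outside the band at no cost. On the band, the normalized signal density and $\Lambda$ times the QCD density converge uniformly. So $\epsilon_S$ and $\Lambda\epsilon_B$ approach their limiting expressions uniformly over all taggers. The limiting optimum is convex in $\epsilon_S$, and hence continuous on $(0,1)$, which establishes Eq.~\eqref{eq:roc} there. At $\epsilon_S=1$ the whole band must be kept, which is the case $\lambda=0$.

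Without the $b$ label, Eq.~\eqref{eq:roc} holds with $B(s,z)+B(s,1-z)$ in place of $B$. The band meets its mirror image only over a range of $s$ of length $O(1/\Lambda)$, which affects neither leading term. For quark jets this summed density is
\be
\frac{\alpha_sC_F}{2\pi s}\left[\frac{2}{z(1-z)}-3\right].
\ee
Now $\sqrt{x(1-x)}=m_W\sqrt{s_0-s}/(m_t^2-s)$, and
\begin{align}
\int_0^{s_0}\!\frac{(m_t^2-s)\,ds}{\sqrt{s(s_0-s)}}&=\frac\pi2\,(m_t^2+m_W^2),\nonumber\\
\int_0^{s_0}\!\frac{ds}{m_t^2-s}\sqrt{\frac{s_0-s}{s}}&=\pi\Big(1-\frac{m_W}{m_t}\Big).
\end{align}
For any window, keeping {\it all} $bq$ jets therefore costs asymptotically at most
\be
\epsilon_B=\frac{2\alpha_sC_F}{\Lambda}\left[\frac{m_t^2+m_W^2}{m_W}-3m_W\Big(1-\frac{m_W}{m_t}\Big)\right].
\ee
For fixed $\alpha_s=0.11$ this is $95\GeV/\Lambda$.

The earlier cuts cannot achieve such a fall. Suppose that at each $p_T$ a tagger accepts a union of at most $J$ convex subsets of the $(\ell,m)$ plane, or of the $(z,m)$ plane. We claim that if $\epsilon_S\ge e>0$, then $\epsilon_B$ stays above a positive constant as $p_T\to\infty$.

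Assume instead that $\epsilon_B\to0$ along a sequence. One of the convex sets, $C_n$, holds at least $e/J$ of the signal. We may restrict it to a fixed box containing the signal. Blaschke's selection theorem states that a bounded sequence of nonempty compact convex sets has a subsequence converging in the Hausdorff metric~\cite{Schneider}. Apply it to the closures of the $C_n$, and call the limit $C$.

By Eq.~\eqref{eq:semi}, the signal converges weakly to a distribution $\nu$ on the curve $z=x(s)$, and $\nu$ has no atoms. Every closed neighborhood of $C$ eventually contains $C_n$, so $\nu(C)\ge e/J$. In the $(\ell,m)$ plane the curve consists of the arcs $\ell=m\,(m_W/\sqrt{s_0-m^2})^{\pm1}$. In either plane its arcs are analytic and not straight, so any line meets it in finitely many points.

It follows that $C$ contains three noncollinear points of the curve, and hence the triangle they span. A closed disc inside this triangle lies in $C_n$ for all large $n$. Since $B>0$ on that disc, $\epsilon_B$ cannot tend to zero, which proves the claim.

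The FVW tagger is of this type for every $f_\text{cut}$ and $R_\text{sub}$. By Eq.~\eqref{eq:lean}, in the $(\ell,m)$ plane the condition $z_<>f_\text{cut}$ is a half-plane and $\theta<R_\text{sub}$ is a disc. A cut $c_1\ell+c_2m_\text{chop}>c_3$ with $c_2\ge0$ accepts three convex sets. These are the half-plane $c_1\ell>c_3$, and the intersections of $c_1\ell+c_2m>c_3$ with each of the two regions just named. Separate lower cuts on the two variables give two convex sets. The claim also covers the mass window of Ref.~\cite{buckets}, with any added window on $z$. At equal efficiency, each of these has a mistag rate larger than Eq.~\eqref{eq:roc} by a factor that grows at least linearly with $p_TR$, even when its parameters are retuned at every $p_T$.

\section{Discussion}

A partially reconstructed cascade keeps a resonance peak, because the loss of a particle nearly fixes its direction. For tops, the peak leads to a tagger that is optimal at LO for any boost, and to a mistag rate that falls with the boost where earlier cuts level off. The signal lies along a straight line in the $(1/z,m^2)$ plane, with intercept $m_t^2$ and slope $-m_W^2$. A new particle with the same topology can therefore be sought without knowing either mass.

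These results have definite limits. The optimality statements are at LO, and apply to taggers that use only the momenta in the jet and the $b$ label. We have not shown a gain over trained networks on showered events, where radiation patterns carry further information. Equation~\eqref{eq:peak} allows any radiation, but not particles foreign to the decay, misassigned particles or losses from the $b$ side.

The $1/\Lambda$ fall must also stop once the band is narrower than the resolution and the natural widths. For $m=110\GeV$, Eq.~\eqref{eq:width} gives a half-width in $M$ of $15\GeV$ at $\Lambda=1$~TeV. Finally, Eq.~\eqref{eq:semi} shows that $bq$ jets make up only a fraction $2m_t^2/\Lambda^2$ of highly boosted tops, so the gain is largest where they are rare. At intermediate boost we expect gains closer to those in Table~\ref{tab}, and a hadron-level study of Eq.~\eqref{eq:tagger} is needed to measure them.

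\end{document}
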